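\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\MC}{\mathcal{MC}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bt}{\mathbin{\bar\otimes}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
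\newcommand{\Lbt}{\bt^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Maurer-Cartan spaces of Lagrangians as analytic charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a compact graded immersed Lagrangian in a Weinstein manifold, with immersed generators of positive degree, and let $G$ be a generator of the wrapped Fukaya category that is dual to $L$. We prove that the Koszul map from $CW(G,G)$ to the Maurer-Cartan dga of $L$ is a homological epimorphism for the tensor product of bounded power series. Here $L$ need not be exact or unobstructed. When $HW^{>0}(G,G)=0$, it follows that the whole Maurer-Cartan space of $L$ is an open analytic subspace of the mirror. If $HW^0(G,G)$ is also commutative and reduced, the Maurer-Cartan algebra is the algebra of bounded functions on this chart. If it is central, we compute the cohomology of the Maurer-Cartan dga in every degree. This extends a theorem of Hong on formal completions.
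\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A compact Lagrangian $L$ contributes a family of objects to the Fukaya category, one for each solution $b\in CF^1(L,L;\Lambda_+)$ of the Maurer-Cartan equation
\[
m_0(1)+m_1(b)+m_2(b,b)+\cdots=0
\]
of \cite{FOOO,AJ}. The solutions form an analytic space $\MC(L)$ over the Novikov field, which is expected to be an open piece of the mirror. Its noncommutative functions form the Maurer-Cartan algebra $A_L$, a quotient of an algebra of power series with bounded coefficients. This algebra is the $0$-th cohomology of the Maurer-Cartan dga $\cA_L$, the Koszul dual of $CF(L,L)$.

In a Liouville manifold $M$, the mirror can also be described by a noncompact Lagrangian $G$. Suppose that $L=\oplus_{i=1}^rL_i$ is graded, that its immersed generators have positive degree, and that $G=\oplus_{i=1}^rG_i$ is \emph{dual} to $L$, meaning $|G_i\cap L_j|=\delta_{ij}$. Put
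\[
W=CW(G,G;\Lambda),\qquad R=HW^0(G,G;\Lambda).
\]
Hong \cite{Hong} constructed a \emph{Koszul map} $\kappa:W\to\cA_L$. His main theorem assumes that $L$ is exact and unobstructed, that $G$ generates $L$, and that $HW^{>0}(G,G)=0$. It identifies the formal completions of $R$ and $A_L$ at $b=0$, and so describes $A_L$ by a certain subalgebra of the completion of $R$.

A formal completion sees one point of $\MC(L)$. It does not decide whether two bounding cochains can give the same point of the mirror, or whether the map to the mirror ramifies away from the origin. In \cite{Hong} the chart property is checked by computing examples, and an extension to nonzero degrees is proposed as a speculation. We prove general statements on both questions. Let $\bt$ be the tensor product under which bounded series in two sets of variables give bounded series in both sets.

\begin{thm}[Theorem \ref{thm:loc}]\label{thm:A}
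Suppose that $M$ is Weinstein and that $G$ is dual to $L$ and split-generates the wrapped Fukaya category. Then $\kappa$ is an \emph{analytic localization}, that is, multiplication
\[
\cA_L\Lbt_W\cA_L\longrightarrow\cA_L
\]
is a quasi-isomorphism.
\end{thm}

Here $L$ need not be exact, $m_0(1)$ need not vanish, and $HW^*(G,G)$ may be nonzero in positive degrees. Conditions of this form go back to Taylor \cite{Tay}, and they characterize open immersions of affinoid spaces \cite{BK}. Under Hong's condition on degrees, the theorem has the following concrete consequences. For a dimension vector $\bd$, let $\MC_\bd(L)$ be the space of matrix-valued bounding cochains and $\Rep_\bd(R)$ the scheme of representations of $R$.

\begin{thm}[Theorems \ref{thm:open}, \ref{thm:bounded} and \ref{thm:higher}]\label{thm:B}
In the setting of Theorem \ref{thm:A}, suppose that $HW^{>0}(G,G)=0$.
\begin{enumerate}
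\item[(a)] For every $\bd$, the Koszul map induces an open immersion of analytic spaces
\[
\MC_\bd(L)\hookrightarrow\Rep_\bd(R)^{\mathrm{an}}.
\]
\item[(b)] Suppose that $r=1$ and $R$ is commutative, and let $U_L\subset(\Spec R)^{\mathrm{an}}$ be the image of $\MC(L)$. Then $A_L$ is commutative, flat over $R$, and embeds in $\cO(U_L)$. If $R$ is reduced, then $A_L$ is the algebra $\cO^b(U_L)$ of all bounded analytic functions on $U_L$.
\item[(c)] If $r=1$ and $R$ is central in $HW^*(G,G)$, then $\kappa$ induces an isomorphism of graded algebras
\[
A_L\otimes_RHW^*(G,G)\cong H^*(\cA_L).
\]
\end{enumerate}
\end{thm}

Part (b) gives an intrinsic description of the subalgebra in Hong's theorem. Part (c) is the extension to nonzero degrees, and it is false without a hypothesis such as centrality (see \ref{ex:sphere}).

Our hypotheses are stronger than Hong's in two respects: $M$ is Weinstein, and $G$ generates the whole category. We use this to reach objects $(L,b)$ far from $L$. For exact embedded $L$, both theorems hold in any Liouville manifold under his assumption that $G$ generates $L$, provided $CW(G,G;\C)$ is of finite type (Proposition \ref{prop:liouville}). For other $L$ we make no claim under that weaker assumption.

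Earlier comparisons through Koszul duality take place at a fixed augmentation. They include the work of Ekholm-Lekili \cite{EL} and Booth's description of the double Koszul dual as a derived completion \cite{Booth}. Hong-Lau-Tan \cite{HLT} apply the latter to the formal Maurer-Cartan dga. They also identify its finite-dimensional modules with the category generated by $L$, and construct the formal version of the bimodule resolution used in \ref{subsec:criterion}. For exact embedded $L$, an algebraic relative of Theorem \ref{thm:A} is Sylvan's theorem that Viterbo restriction between Weinstein domains is a homological epimorphism \cite{Syl}.

The main step is to generate the \emph{universal} bounding cochain, whose coefficients lie in the noncommutative dga $\cA_L$. Generation is known for exact Lagrangians, embedded or immersed \cite{CDGG,GPS2,JKL}, but those results do not cover this object. We use Serre duality for Lefschetz thimbles to split it into a part generated by thimbles and a part orthogonal to them, in the spirit of \cite{Bri,Gan}. The dual Lagrangian then forces the second part to vanish.

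As in \cite{Hong}, we take for granted a filtered Floer theory containing both $L$ and the noncompact exact Lagrangians. The two standard properties that we use are stated as (F1) and (F2) in \ref{subsec:floer}. We do not redo their analytic foundations.

\begin{center}
{\bf Notations}
\end{center}

The Novikov field $\Lambda$ consists of series $\sum a_iT^{\lambda_i}$ with $a_i\in\C$ and $\lambda_i\to\infty$. It is complete and algebraically closed, with valuation ring $\Lambda_0$ and maximal ideal $\Lambda_+$. We put $\Bbbk=\oplus_{i=1}^r\Lambda\pi_i$, where the $\pi_i$ are orthogonal idempotents. Unadorned tensor products are over $\Lambda$, gradings are cohomological, and $D(-)$ is the derived category of dg modules. Signs $\pm$ follow the Koszul rule. We often write $\cA$ and $A$ for $\cA_L$ and $A_L$.

\section{Maurer-Cartan dga and the Koszul map}

Let $M$ be a graded Liouville manifold of dimension $2n$. All Lagrangians are graded and spin. Let $L$ be a compact immersed Lagrangian with clean self-intersections, whose domain has components $L_1,\dots,L_r$. Let $V=CF(L,L)$ be its finite-dimensional canonical model. We assume that the immersed generators have positive degree, so that $V=\Bbbk\oplus V^{>0}$. We also fix embedded exact Lagrangians $G_i$, cylindrical at infinity, such that $G_i$ meets $L$ transversely in a single point $P_i\in L_i$, of degree $0$.

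\subsection{Floer-theoretic setting}\label{subsec:floer}

We use the definition of the wrapped categories $\cW(M)$ and $\cW(M,\ff)$ by localization \cite{GPS1,GPS2}, with coefficients in $\Lambda$. The stop $\ff\subset\partial_\infty M$ is needed only in \ref{subsec:thimbles}.

Let $\cN$ be a countable set of embedded exact cylindrical Lagrangians in general position, disjoint from $\ff$. It contains the $G_i$ and the thimbles used below. With each member it contains two cofinal wrapping sequences, one avoiding $\ff$ and one unrestricted. We take the wrappings to be $C^\infty$-small near $L$, and divide them into small steps. The Floer-theoretic input is the following.

\begin{enumerate}
\item[(F1)] The $L_i$ and the members of $\cN$ form a strictly unital filtered $A_\infty$-category $\cF$ with finite-dimensional morphism spaces. On $\cN$ its operations are the usual polygon counts. Only the $L_i$ may have curvature, which has positive valuation. The category is gapped: once the inputs outside $V$ are fixed, all structure constants lie in $\C[[T^\Gamma]]$ for one discrete monoid $\Gamma\subset\mathbb R_{\ge0}$.

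\item[(F2)] Let $N^+$ be a small positive pushoff of $N$, with continuation element $c\in CF^0(N^+,N)$. If $N$ is a disk, let $\mathrm{tr}:CF(N,N^+)\to\Lambda[-n]$ be a quasi-isomorphism. For $q\in N\cap L$, $q^+\in N^+\cap L$ and words $\vec X$ in the generators of $V^{>0}$, consider
\[
m(c,q,\vec X),\qquad m(\vec X,q^+,c),\qquad \mathrm{tr}\,m(q,\vec X,q^+).
\]
In each case the intersection points can be rescaled so that all structure constants lie in $\Lambda_0$. Those with $\vec X$ empty then form, modulo $\Lambda_+$, a diagonal matrix with entries $\pm1$.
\end{enumerate}

Property (F1) is the construction of \cite{FOOO,AJ,Fuk} applied to finite unions of our Lagrangians, with the maximum principle confining the polygons. Property (F2) is the count of thin triangles. In a Weinstein neighborhood of $N$, the Lagrangian $L$ is a finite union of cotangent fibers. Polygons leaving this neighborhood have area bounded below, independently of the pushoff. The remaining triangles end on a single fiber and correspond to Morse flow lines \cite{FO}.

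\subsection{The Maurer-Cartan dga}

Let $X_\alpha\in CF(L_{s(\alpha)},L_{t(\alpha)})$ be the standard basis of $V^{>0}$. Introduce variables $x_\alpha=\pi_{t(\alpha)}x_\alpha\pi_{s(\alpha)}$ of degree $1-|X_\alpha|\le0$. The degree $j$ part of $\cA$ consists of the series $\sum c_ww$, over composable words $w$ of degree $j$, whose coefficients $c_w\in\Lambda$ are bounded. Extend the operations of $\cF$ to coefficients in $\cA$ by
\begin{equation}\label{eq:coeff}
m_k(Y_1a_1,\dots,Y_ka_k)=\pm m_k(Y_1,\dots,Y_k)\,a_k\cdots a_1,
\end{equation}
adding the term $\pm Y_1\,da_1$ when $k=1$. Here $d$ is the unique derivation, acting termwise on series, for which
\[
\bb=\sum_\alpha X_\alpha x_\alpha
\]
solves the Maurer-Cartan equation. This makes sense because an operation with all inputs in $V^{>0}$ has output in $V^{\ge2}$. The $A_\infty$-relations give $d^2=0$. Curvature causes no difficulty: $d$ shortens a word by at most one letter, so each coefficient of $da$ is a finite sum.

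When $m_0=0$, this is the dga of \cite[Section 4]{Hong}. We write $x_1,\dots,x_l$ for the variables of degree $0$, and $f_k$ for the differentials of the variables of degree $-1$. The $f_k$ are the components of the Maurer-Cartan equation, and $A=\cA^0/d\cA^{-1}$.

Call a series \emph{gapped} if it has the form $\sum_jT^{\lambda_j}g_j$, where $\lambda_j\to\infty$ and the $g_j$ are formal series over $\C$. By (F1), the gapped series form a dg subalgebra of $\cA$.

\subsection{The universal object and the Koszul map}

Let $\cF_\cA$ be the $A_\infty$-category whose objects are the members of $\cN$ and the \emph{universal object} $\bL=(L,\bb)$. Its morphism spaces are
\begin{align*}
\hom(N,N')&=CF(N,N')\otimes\cA, & \hom(N,\bL)&=\textstyle\bigoplus_jCF(N,L_j)\otimes\pi_j\cA,\\
\hom(\bL,N)&=\textstyle\bigoplus_iCF(L_i,N)\otimes\cA\pi_i, & \hom(\bL,\bL)&=\textstyle\bigoplus_{i,j}CF(L_i,L_j)\otimes\pi_j\cA\pi_i.
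\end{align*}
The operations are \eqref{eq:coeff}, with $\bb$ inserted in all possible places. Then $\Phi=\hom(-,\bL)$ sends each $N$ to a right dg $\cA$-module. This is the extended mirror functor of \cite{CHL}.

Over a dga in nonpositive degrees, a dg module that is finitely generated and projective as a graded module is homotopically projective, as one sees by filtering by the degrees of generators. This applies to $\Phi(N)$, and to the bimodules $\Omega$ and $\cP$ below.

Let $\cC$ be the localization of $\cF_\cA$ at all the continuation elements, and $\cC_\ff$ its localization at those of wrappings that avoid $\ff$. There are functors $\cF_\cA\to\cC_\ff\to\cC$.

\begin{lemma}\label{lem:localize}
\begin{enumerate}
\item[(a)] After insertion of $\bb$, the three operations in (F2) are given by matrices that are invertible over the gapped series.
\item[(b)] Neither localization changes the cohomology of morphism spaces to or from $\bL$.
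\item[(c)] On $\cN$, the categories $\cC$ and $\cC_\ff$ agree with $\cW(M)\otimes\cA^\op$ and $\cW(M,\ff)\otimes\cA^\op$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to invertible diagonal factors, each matrix is $1+E$, where $E$ has coefficients in some $\C[[T^\Gamma]]$ and constant terms in $\Lambda_+$. The series $\sum(-E)^k$ converges coefficientwise and is gapped. This proves (a).

Thus $\hom(-,\bL)$ and $\hom(\bL,-)$ already invert continuation elements, and localization leaves such modules unchanged \cite[Section 3.1]{GPS1}. This gives (b).

Localization commutes with tensoring by $\cA^\op$ and with restriction to $\cN$. In the localization of $\cF|_\cN$, the cohomology of $\hom(N,N')$ is the direct limit of $HF(-,N')$ over a cofinal wrapping of $N$, because this limit inverts continuation elements in $N'$ \cite[Section 3]{GPS1}. The same holds for the directed subcategory whose localization defines the wrapped category. This gives (c).
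\end{proof}

In particular $\Phi$ descends to the wrapped category. The module $\Phi(G)$ is free on $P=\sum P_i$, which is closed for degree reasons. The action of $W$ on it is therefore an $A_\infty$-homomorphism $\kappa:W\to\cA$. This is the Koszul map of \cite{Hong}, which is written there as
\[
\sum m(Z_1,\dots,Z_k,P,\bb,\dots,\bb)=P\,\kappa_k(Z_1,\dots,Z_k).
\]
By Lemma \ref{lem:localize}(a), the construction can be carried out over the gapped series.

We replace $W$ by a cofibrant dga that is free over $\Bbbk$ as a graded algebra, and that lies in nonpositive degrees if $HW^{>0}(G,G)=0$. Then $\kappa$ is a strict dga homomorphism with gapped values. No topology is put on $W$.

\section{Preliminaries on bounded power series}

\subsection{The bounded tensor product}

A Banach space of countable type over $\Lambda$ is isomorphic to $c_0(I)$ for a countable set $I$, and its closed subspaces are complemented \cite[Section 10]{Sch}. Let $\sB$ be the category of continuous duals $E^\vee$ of such spaces, whose morphisms are the transposes of bounded maps. Put $E^\vee\bt F^\vee=(E\hat\otimes F)^\vee$, so that
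\[
\ell^\infty(I)\bt\ell^\infty(J)=\ell^\infty(I\times J).
\]
This extends to bounded above complexes. A bounded matrix with finitely many nonzero entries in each row defines a morphism in $\sB$. Hence $\cA$ is a complex in $\sB$, and multiplication is a morphism $\cA\bt\cA\to\cA$.

\begin{lemma}\label{lem:split}
Surjective morphisms in $\sB$ split. If $Y,Z$ are bounded above complexes in $\sB$ with $H^{>p}(Y)=0$ and $H^{>q}(Z)=0$, then $H^{>p+q}(Y\bt Z)=0$.
\end{lemma}

\begin{proof}
If $u^\vee$ is surjective, the open mapping theorem shows that $u$ is bounded below. Its image is then closed and complemented, so $u^\vee$ splits. Splitting off the top differential repeatedly, we see that $Y$ is homotopy equivalent in $\sB$ to a complex in degrees $\le p$. The same applies to $Z$.
\end{proof}

\subsection{Bimodules and analytic localizations}

Put $\cA^e=\cA\bt\cA^\op$ and $W^e=W\otimes W^\op$. We regard both as abstract dgas. Let $\Omega$ be the projective graded $\cA^e$-module with generators $\partial x_\alpha=\pi_{t(\alpha)}(\partial x_\alpha)\pi_{s(\alpha)}$. The Leibniz rule extends $\partial$ to a morphism $\cA\to\Omega$ in $\sB$. The sequence
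\begin{equation}\label{eq:res}
0\to\Omega\to\cA\bt_\Bbbk\cA\to\cA\to0,\qquad \partial x_\alpha\mapsto x_\alpha\otimes1-1\otimes x_\alpha,
\end{equation}
is exact. Indeed, the right $\cA$-linear morphisms $a\mapsto1\otimes a$ and $a\otimes a'\mapsto(\partial a)a'$ form a contracting homotopy. There is likewise a left $\cA$-linear one. We give $\Omega$ the induced differential.

A \emph{derivation} from $\cA$ to a dg $\cA^e$-module $\cM$ will mean the composite of $\partial$ with an $\cA^e$-linear map. These form the complex $\Der(\cA,\cM)=\Hom_{\cA^e}(\Omega,\cM)$. We write $\Der(W,\cM)$ for the complex of derivations of $W$ that vanish on $\Bbbk$.

\begin{defn}
The map $\kappa$ is an \emph{analytic localization} if
\[
\cA\Lbt_W\cA:=\cA^e\Lt_{W^e}W\longrightarrow\cA
\]
is a quasi-isomorphism.
\end{defn}

\begin{lemma}\label{lem:tfae}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\kappa$ is an analytic localization.
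\item[(ii)] Restriction $\Hom_{D(\cA^e)}(\cA,\cM)\to\Hom_{D(W\otimes\cA^\op)}(\cA,\cM)$ is bijective for all $\cM$.
\item[(iii)] Restriction $\Der(\cA,\cM)\to\Der(W,\cM)$ is a quasi-isomorphism for all $\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
By adjunction, the target in (ii) equals
\[
\Hom_{D(W^e)}(W,\cM)=\Hom_{D(\cA^e)}(\cA^e\Lt_{W^e}W,\cM).
\]
So (i) and (ii) are equivalent by the Yoneda lemma. Since $W$ is cofibrant, it has a resolution of the form \eqref{eq:res} with ordinary tensor products. After extension of scalars to $\cA^e$, this resolution maps to \eqref{eq:res} by the identity on the middle term. Hence (i) holds if and only if the map on left terms is a quasi-isomorphism, which is (iii).
\end{proof}

\subsection{Commutative series}

Let $S_l\subset S_l^b\subset\cO_l$ be the rings of series in commuting variables $x_1,\dots,x_l$ that are, respectively, gapped, bounded, and convergent on $\Lambda_+^l$. The elements of $S_l^b$ are exactly the bounded functions in $\cO_l$. The next lemma is of a familiar kind. The ring $S_l$ is a ring of separated power series \cite{LR}, and results like (c) are in \cite{Mar}. We include a proof for the Novikov field.

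\begin{lemma}\label{lem:comm}
\begin{enumerate}
\item[(a)] $S_l$ is Noetherian. Its maximal ideals correspond to the points $b\in\Lambda_+^l$, with completed local rings $\Lambda[[x-b]]$.
\item[(b)] $S_l^b$ and $\cO_l$ are flat over $S_l$. For every finite $S_l$-module $Y$, the map $Y\otimes_{S_l}S_l^b\to Y\otimes_{S_l}\cO_l$ is injective.
\item[(c)] If $S_l/I$ is reduced, then $S_l^b/IS_l^b$ is the algebra of bounded analytic functions on the zero space $Z(I)\subset\Lambda_+^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\ne g\in S_l$. After scaling and a $\C$-linear change of coordinates, $g$ lies in some $\C[[T^\Gamma]][[x]]$ and its reduction modulo $\Lambda_+$ is nonzero on the $x_l$-axis. By Weierstrass preparation, $g$ is a unit times a monic polynomial $w\in S_{l-1}[x_l]$. Its lower coefficients lie in the ideal $(T^\epsilon,x_1,\dots,x_{l-1})$ of $\Lambda_0[[x_1,\dots,x_{l-1}]]$, for some $\epsilon>0$.

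Let $Q_l$ be any of the three rings. Weierstrass division by $w$ holds in $Q_l$. For $S_l^b$ the usual iteration converges in the adic topology of the ideal above, and it preserves gappedness. For $\cO_l$, apply \cite[5.2.1]{BGR} on an exhausting family of closed polydisks on which $w$ is distinguished. Thus $Q_l/w=Q_{l-1}[x_l]/w$. Since $w$ is not a zero divisor, we obtain
\begin{equation}\label{eq:weier}
Y\Lt_{S_l}Q_l=Y\Lt_{S_{l-1}}Q_{l-1}\qquad\text{whenever }gY=0.
\end{equation}

Induction on $l$ now shows that $S_l$ is Noetherian. Every finite module is an iterated extension of copies of $S_l$ and of modules killed by a nonzero element, so \eqref{eq:weier} also gives (b). Iterating the construction, we find for every nonzero $B=S_l/I$ a finite injection $S_k\to B$ with $B\otimes_{S_l}Q_l=B\otimes_{S_k}Q_k$. If $B$ is a field, then $k=0$ and $B=\Lambda$. The image $b_i$ of $x_i$ lies in $\Lambda_+$, as otherwise $x_i-b_i$ would be a unit. Division by powers of the $x_i-b_i$ completes the proof of (a).

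For (c), Kiehl's Theorem B \cite{Kie} gives $\cO(Z(I))=B\otimes_{S_l}\cO_l$. Let $h$ be a bounded element of this ring. Suppose first that $B$ is a domain. Choose $a_1,\dots,a_s\in B$ forming a basis of its fraction field over that of $S_k$. After clearing denominators, the traces $\tau(a)=(\mathrm{Tr}(aa_j))_j$ define an injection $\tau:B\to S_k^s$. For $y$ outside a hypersurface,
\[
\tau(h)_j(y)=\sum_{z\mapsto y}h(z)a_j(z).
\]
Hence $\tau(h)$ is bounded, and so lies in $(S_k^b)^s$. Its class in $\operatorname{coker}(\tau)\otimes_{S_k} S_k^b$ vanishes over $\cO_k$, and is therefore zero by (b). By flatness $\tau$ remains injective over $\cO_k$, so $h\in B\otimes_{S_k}S_k^b$. For reduced $B$, repeat this last argument with the injection $B\to\prod B/\mathfrak p$, over the minimal primes, in place of $\tau$.
\end{proof}

\section{Dual pairs and analytic localization}

\subsection{Generation implies localization}\label{subsec:criterion}

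The next statement holds in every Liouville manifold.

\begin{prop}\label{prop:criterion}
If $G$ split-generates $\bL$ in $\cC$, then $\kappa$ is an analytic localization.
\end{prop}

\begin{proof}
For a dg $\cA^e$-module $\cM$, define an $\cF_\cA$-module $\Psi\cM$ by
\[
\Psi\cM(N)=\bigoplus_jCF(N,L_j)\otimes\pi_j\cM,\qquad
\Psi\cM(\bL)=\bigoplus_{i,j}CF(L_i,L_j)\otimes\pi_j\cM\pi_i,
\]
with the same formulas as for $\hom(-,\bL)$. The insertions of $\bb$ on the two sides of the last input sum to an element of $\cA^e$, so the formulas make sense. In particular $\Psi\cA$ is the Yoneda module of $\bL$.

On $\cN$ we have $\Psi\cM=\Phi\otimes_\cA\cM$. Hence $\Psi\cM$ inverts continuation elements and descends to $\cC$. Its value on $G$ is $\cM$, regarded through $\kappa$ as a module over $\End_\cC(G)=W\otimes\cA^\op$.

On the other hand, $\Psi\cM(\bL)=\Hom_{\cA^e}(\cP,\cM)$ for a dg module $\cP$ that is projective on generators dual to the basis of $V$. Operations with inputs in $V^{>0}$ never produce a unit. So the generators dual to the units span a subcomplex $\cA\bt_\Bbbk\cA$ of $\cP$. By strict unitality,
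\begin{equation}\label{eq:unit}
m_1(\mathbf1\mu)=\pm\mathbf1\,d\mu+\sum_\alpha\pm X_\alpha[x_\alpha,\mu]\qquad\text{for }\mu\in\textstyle\bigoplus_i\pi_i\cM\pi_i.
\end{equation}
Therefore $\cP$ is the cone of the injection in \eqref{eq:res}, up to the signs of generators. The map $\cP\to\cA$ defined by the unit of $\bL$ is thus a quasi-isomorphism.

Since $\cP$ and $\Phi(N)$ are homotopically projective, $\Psi$ passes to derived categories. The restriction map of Lemma \ref{lem:tfae}(ii) factors as
\[
\Hom_{D(\cA^e)}(\cA,\cM)\xrightarrow{\ \Psi\ }\Hom_{D(\cC)}(\bL,\Psi\cM)\longrightarrow\Hom_{D(W\otimes\cA^\op)}(\cA,\cM),
\]
where the second arrow is evaluation on $G$. Evaluating on the unit of $\bL$ identifies the middle group with $H^0\Hom_{\cA^e}(\cP,\cM)$. The first arrow becomes composition with $\cP\to\cA$, so it is bijective. Evaluation on $G$ is bijective on morphisms out of $G$, hence on morphisms out of any object split-generated by $G$. So the second arrow is bijective too.
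\end{proof}

\subsection{Generation of the universal object}\label{subsec:thimbles}

Let $M$ be Weinstein. By \cite{GP}, after a deformation of the Liouville form it is the total space of a Lefschetz fibration with Weinstein fiber. Let $\ff$ be the core of a fiber at infinity. A small perturbation makes $G$ disjoint from $\ff$. We use the following facts about embedded exact Lagrangians \cite{GPS2,Sei}.

\begin{enumerate}
\item[(T1)] Any distinguished basis of thimbles is a full exceptional collection in $\cW(M,\ff)$, with finite-dimensional morphism spaces.
\item[(T2)] Order the ends of vanishing paths in the direction of wrapping, starting from the stop. If the end of a thimble $\Delta$ is ahead of that of $\Delta'$, the morphisms from $\Delta$ to $\Delta'$ are computed by the unwrapped group $HF(\Delta,\Delta')$.
\item[(T3)] $\cW(M)$ is the quotient of $\cW(M,\ff)$ by finitely many linking disks.
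\end{enumerate}

\begin{prop}\label{prop:generation}
If $L$ has a dual Lagrangian $G$, then the thimbles split-generate $\bL$ in $\cC_\ff$.
\end{prop}

\begin{proof}
We work in the split-closed triangulated envelope of $\cC_\ff$. Let $\mathcal S$ be the thick subcategory generated by the thimbles. By (T1) it contains $\cN$.

\emph{Step 1: projection to $\mathcal S$.} Let $\Delta_1,\dots,\Delta_m$ be a distinguished basis, ordered so that $\hom(\Delta_i,\Delta_j)\simeq0$ for $i<j$. The complex $\hom(\Delta_j,\Delta_j)$ is quasi-isomorphic to $\cA$, and $\hom(\Delta_j,Y)$ is a perfect $\cA$-module for every $Y$. Start with $Y=\bL$, and for $j=1,\dots,m$ replace $Y$ by the cone of the evaluation map $\hom(\Delta_j,Y)\Lt_\cA\Delta_j\to Y$. This yields an exact triangle
\begin{equation}\label{eq:triangle}
K'\to\bL\to K''\to K'[1],\qquad K'\in\mathcal S,\quad\hom(\mathcal S,K'')\simeq0.
\end{equation}

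\emph{Step 2: the triangle splits.} Let $\Delta'$ be one of the $\Delta_j$, isotoped so that its end lies just after the stop. Move this end backwards across the stop to obtain a thimble $\Delta$. Choose disjoint vanishing paths for the other critical points in the complement of these two paths. They give thimbles $E_2,\dots,E_m$ such that $(\Delta,E_2,\dots,E_m)$ and $(E_2,\dots,E_m,\Delta')$ are distinguished bases. By (T2),
\begin{equation}\label{eq:orth}
\hom(\Delta,E_i)\simeq0\simeq\hom(E_i,\Delta'),\qquad\hom(\Delta,\Delta')\simeq CF(\Delta,\Delta')\otimes\cA.
\end{equation}
The exact functor $\hom(\Delta,-)$ gives natural maps
\[
\theta_Y:\hom(Y,\Delta')\longrightarrow\mathbf R\!\Hom_\cA\bigl(\hom(\Delta,Y),\hom(\Delta,\Delta')\bigr).
\]
This is a quasi-isomorphism for $Y=\Delta$, and for $Y=E_i$ both sides vanish. So it is a quasi-isomorphism on $\mathcal S$.

We claim that $\theta_\bL$ is also a quasi-isomorphism. By Lemma \ref{lem:localize}(b) and \eqref{eq:orth}, it can be computed in $\cF_\cA$. Factor the positive isotopy from $\Delta$ to $\Delta'$ through a small pushoff $\Delta^+$. The continuation element $\Delta'\to\Delta^+$ induces an isomorphism on $HF(\Delta,-)$, because the isotopy from $\Delta^+$ to $\Delta'$ avoids $\Delta$ at infinity. It also induces a quasi-isomorphism on $\hom(\bL,-)$, by Lemma \ref{lem:localize}(a) applied to each small step. We may therefore replace $\Delta'$ by $\Delta^+$. After composition with $\mathrm{tr}$, the map $\theta_\bL$ is then the third matrix of Lemma \ref{lem:localize}(a), which is invertible. This proves the claim.

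It follows that $\theta_{K''}$ is a quasi-isomorphism. Its target vanishes by \eqref{eq:triangle}, so $\hom(K'',\Delta_j)\simeq0$ for all $j$. Thus the map $K''\to K'[1]$ is zero, and $\bL\cong K'\oplus K''$.

\emph{Step 3: $K''=0$.} Let $e\in H^0\hom(\bL,\bL)$ be the projector onto $K''$. Represent it by a cocycle
\[
\mathbf1a+\sum_\alpha X_\alpha a_\alpha,\qquad |a|=0,\quad|a_\alpha|=-|X_\alpha|<0.
\]
Since $CF(G,L)$ lies in degree $0$, the class $e$ acts on $H^0\Phi(G)=A$ as multiplication by $a$. This action is zero, because $G\in\mathcal S$. Hence $a=dh$ for some $h\in\bigoplus_i\pi_i\cA^{-1}\pi_i$. By \eqref{eq:unit}, we can change the representative so that $a=0$.

All coefficients of the new representative have negative degree. Insertions of $\bb$ do not raise the degree of a coefficient, so $e^k$ has a representative with coefficients in $\cA^{\le-k}$. This representative has total degree $0$, and therefore vanishes once $k$ exceeds the top degree of $V$. Thus $e=e^k=0$.
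\end{proof}

A dga is \emph{of finite type} if it is homotopically finitely presented in the sense of \cite{TV}. Such a dga is smooth, that is, perfect as a bimodule over itself.

\begin{thm}\label{thm:loc}
Suppose that $M$ is Weinstein and that $G$ is dual to $L$ and split-generates $\cW(M)$. Then $\kappa$ is an analytic localization, and $W$ is of finite type.
\end{thm}

\begin{proof}
Apply the functor $\cC_\ff\to\cC$ to Proposition \ref{prop:generation}. In $\cC$ the thimbles are split-generated by $G$, hence so is $\bL$. Now use Proposition \ref{prop:criterion}.

By (T1) and (T3), $W$ is Morita equivalent to the quotient of a smooth and proper category by one object. Such a dga is of finite type, by \cite{TV} and \cite[Section 2]{Efi}.
\end{proof}

For example, let $b,b'$ be bounding cochains acting on finite-dimensional $\Bbbk$-modules $E,E'$. Taking $\cM=\Hom(E,E')$ in the proof of Proposition \ref{prop:criterion} gives
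\begin{equation}\label{eq:ext}
HF^*\bigl((L,b),(L,b')\bigr)\cong\operatorname{Ext}^*_W(E,E').
\end{equation}

\subsection{Exact embedded Lagrangians in Liouville manifolds}

\begin{prop}\label{prop:liouville}
Let $M$ be Liouville, and let $L$ be exact and embedded. If $G$ split-generates $L$ and $CW(G,G;\C)$ is of finite type, then the conclusions of Theorem \ref{thm:loc} hold.
\end{prop}

\begin{proof}
Rescale the intersection points by their actions. The generators of $V$ need no rescaling, so $\kappa$ comes from a map $W_\C\to\cA_\C$, where $\cA_\C\subset\cA$ consists of the formal series over $\C$. Define $\cA^e_\C$ and $\Bbbk_\C$ similarly. Let $Y$ be the cone of $\cA_\C^e\Lt_{W_\C^e}W_\C\to\cA_\C$. It is perfect over $\cA_\C^e$, by smoothness and \eqref{eq:res}.

Repeat the proof of Proposition \ref{prop:criterion} for $(\cA_\C,\Bbbk_\C)$-bimodules $\cM$, with the coefficients of $\cF_\cA$ specialized to $\Bbbk_\C$ by $x_\alpha\mapsto0$. Then $\bL$ becomes $L$, which is split-generated by $G$. We conclude that $Y$ has no nonzero morphism to any shift of $\Bbbk_\C\otimes_\C\Bbbk_\C$.

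If $Y\not\simeq0$, its top cohomology is finitely generated over $H^0(\cA_\C^e)$, and so has a simple quotient. Series without constant term lie in the Jacobson radical, so this quotient is a summand of $\Bbbk_\C\otimes_\C\Bbbk_\C$. This is a contradiction. Now extend scalars to $\cA^e$, using \eqref{eq:res}.
\end{proof}

\section{The Maurer-Cartan space as a chart of the mirror}

In this section we assume the conclusions of Theorem \ref{thm:loc}, together with $HW^{>0}(G,G)=0$. Homomorphisms from $R$ to an ordinary algebra are the same as homotopy classes of maps from $W$. As $W$ is of finite type, this functor commutes with filtered colimits, so $R$ is finitely presented.

If $\cM$ lies in degree $0$, there are no derivations of negative degree from $\cA$ or $W$ to $\cM$. Lemma \ref{lem:tfae}(iii) then has the following consequence.
\begin{equation}\label{eq:der}
\parbox{0.8\textwidth}{Every closed derivation $W\to\cM$ of degree $0$ is the restriction of a unique closed derivation $\cA\to\cM$.}
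\end{equation}

\subsection{The open immersion}

Let $B$ be a finite-dimensional $\Lambda$-algebra with a homomorphism $\Bbbk\to B$. A \emph{$B$-point} is a tuple $b_\alpha\in\pi_{t(\alpha)}B\pi_{s(\alpha)}$, $1\le\alpha\le l$, of joint spectral radius less than $1$, with all $f_k(b)=0$. Evaluation at $b$ is a dga homomorphism $\phi:\cA\to B$, and $\phi\kappa$ factors through $R$.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item[(a)] A $B$-point $\phi$ is determined by $\phi\kappa$.
\item[(b)] Let $B'\to B$ be a surjection of such algebras with nilpotent kernel, and let $\phi$ be a $B$-point. Every lift $\psi:R\to B'$ of $\phi\kappa$ over $\Bbbk$ equals $\phi'\kappa$ for a unique $B'$-point $\phi'$ lifting $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two points $\phi_1,\phi_2$ make $B$ an $\cA^e$-module, one acting on each side. Then $\phi_1-\phi_2$ is a closed derivation. If it vanishes on $W$, it is zero by \eqref{eq:der}.

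(b) We may assume that the kernel $I$ has square zero. It is then an $\cA^e$-module through $\phi$. Lift the $b_\alpha$ to $\pi_{t(\alpha)}B'\pi_{s(\alpha)}$. The lifts act on $B'$ by block triangular matrices whose diagonal blocks are $B$-modules, so the joint spectral radius is still less than $1$. Evaluation gives a graded algebra map $\tilde\phi:\cA\to B'$.

The map $o=\tilde\phi d$ is a closed derivation $\cA\to I$ of degree $1$. The map $\eta=\tilde\phi\kappa-\psi$ is a derivation $W\to I$ with $\eta d=o\kappa$. By Lemma \ref{lem:tfae}(iii), $o=\xi d$ for some derivation $\xi$ of degree $0$. Then $\eta-\xi\kappa$ is closed, so by \eqref{eq:der} we can add a closed derivation to $\xi$ to arrange $\xi\kappa=\eta$. Since $I^2=0$, the map $\phi'=\tilde\phi-\xi$ is again given by evaluation. It satisfies $\phi'd=0$ and $\phi'\kappa=\psi$. Uniqueness follows from (a).
\end{proof}

For $\bd=(d_1,\dots,d_r)$ put $E=\oplus_i\Lambda^{d_i}$. Let $\Rep_\bd(R)$ be the affine scheme of homomorphisms $R\to\End(E)$ over $\Bbbk$. Let $\MC_\bd(L)$ be the closed subspace cut out by the $f_k$ in the open polydisk of matrices $b_\alpha\in\pi_{t(\alpha)}\End(E)\pi_{s(\alpha)}$ with entries in $\Lambda_+$. We do not divide by change of basis on either side.

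\begin{thm}\label{thm:open}
The map $\kappa^*:\MC_\bd(L)\to\Rep_\bd(R)^{\mathrm{an}}$ is an open immersion of Berkovich spaces.
\end{thm}

\begin{proof}
By Lemma \ref{lem:lift}(a), it is injective on $\Lambda$-points. Lemma \ref{lem:lift}(b), applied to $\End(E)\otimes B_0$ for commutative local Artin algebras $B_0$, shows that it induces isomorphisms of completed local rings.

For $\rho<1$, let $Z_\rho\subset\MC_\bd(L)$ be the affinoid on which all matrix entries have norm at most $\rho$. Given $\rho<\rho'<1$, choose an affinoid neighborhood $Y$ of $\kappa^*(Z_{\rho'})$. A map of affinoids that is injective on points and bijective on completed local rings is an isomorphism onto an affinoid subdomain \cite[7.3.3 and 8.2.1]{BGR}. So $Z_{\rho'}$ is an affinoid subdomain of $Y$.

The set $Z_\rho$ lies in the interior of $Z_{\rho'}$ relative to $\Lambda$, hence in its interior relative to $Y$. The latter is the topological interior in $Y$ \cite[Section 2.5]{Ber}. Letting $\rho\to1$ proves the theorem.
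\end{proof}

\subsection{Bounded functions}

Suppose from now on that $r=1$ and that $R$ is commutative. Let $U_L\subset(\Spec R)^{\mathrm{an}}$ be the image of $\MC(L)=\MC_1(L)$.

\begin{thm}\label{thm:bounded}
The algebra $A$ is commutative and flat over $R$, and $A\to\cO(U_L)$ is injective. If $R$ is reduced, the image is $\cO^b(U_L)$.
\end{thm}

\begin{proof}
For $a\in A$, the commutator $[a,-]$ is a closed derivation $\cA\to A$. If $a\in\kappa(R)$, it vanishes on $W$, and so is zero by \eqref{eq:der}. Thus $\kappa(R)$ is central. Now $[a,-]$ vanishes on $W$ for every $a$, so $A$ is commutative.

A word differs from any reordering of it by an integer combination of terms $u[x_i,x_j]v$ of the same length. Hence the kernel of $\cA^0\to S_l^b$ consists of the bounded sums of such terms. These sums lie in $d\cA^{-1}$, which is an $(\cA^e)^0$-module containing the $[x_i,x_j]$. Therefore
\[
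A=S_l^b/(f)=S_l/(f)\otimes_{S_l}S_l^b,
\]
where $(f)$ is generated by the abelianized $f_k$.

As $\kappa$ has gapped values, it factors through $R\to S_l/(f)$. By Lemma \ref{lem:comm}(a) and Theorem \ref{thm:open}, this map of Noetherian rings is an isomorphism on completions at every maximal ideal of the target. So it is flat. If $R$ is reduced, then so are its completed local rings, by excellence, and hence so is $S_l/(f)$. The assertions now follow from Lemma \ref{lem:comm}(b) and (c).
\end{proof}

\begin{remark}
Suppose that $m_0=0$. For arbitrary $r$ and $R$, Lemma \ref{lem:lift}(b) with $B=\Bbbk$ recovers Hong's isomorphism $\hat R\cong\hat A$ of completions at $b=0$. In the commutative reduced case, $A\to\hat R$ is Taylor expansion at $\kappa^*(0)$. Its image consists exactly of the germs that extend to bounded functions on $U_L$. It is injective if every irreducible component of $U_L$ contains $\kappa^*(0)$.

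We have not used the injectivity of $A\to\hat A$ stated in \cite[Section 5.2]{Hong}. It can fail for an abstract filtered $A_\infty$-algebra, as the single relation $x^2(x-T)$ shows.
\end{remark}

\subsection{Cohomology in nonzero degrees}

We begin with two lemmas.

\begin{lemma}\label{lem:AA}
The algebra $A$ is an object of $\sB$, and $\cA^0\to A$ is a morphism in $\sB$. The ring $A\bt A$ is flat over $R\otimes R$, and $(A\bt A)\otimes_{R\otimes R}R=A$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:bounded}, $d\cA^{-1}$ is the common kernel of the maps taking finite jets at the points of $\MC(L)$. These maps are given by null sequences on the set of words, because the points lie in $\Lambda_+^l$. So $d\cA^{-1}$ is the annihilator of a closed, hence complemented, subspace of the predual of $\cA^0$. This proves the first assertion.

By Lemma \ref{lem:split}, the surjection $\cA^{-1}\to d\cA^{-1}$ splits, so $A\bt A=H^0(\cA^e)$. As in the previous proof, this ring is $S_{2l}^b/(f(x),f(y))$ and is flat over $R\otimes R$. The last identity is the degree $0$ part of $\cA^e\Lt_{W^e}W\simeq\cA$.
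\end{proof}

Let $Y,Z$ be bounded above complexes in $\sB$, with dg module structures given by morphisms $Y\bt\cA\to Y$ and $\cA\bt Z\to Z$. Put $Y\Lbt_WZ=(Y\bt Z)\Lt_{W^e}W$. Since $\kappa$ is an analytic localization, this equals $(Y\bt Z)\Lt_{\cA^e}\cA$, which is computed by \eqref{eq:res}. The two contracting homotopies of \eqref{eq:res} give
\begin{equation}\label{eq:absorb}
\cA\Lbt_WZ\simeq Z,\qquad Y\Lbt_W\cA\simeq Y.
\end{equation}

\begin{lemma}\label{lem:nak}
If $A\Lbt_WZ\simeq0$, then $Z\simeq0$.
\end{lemma}

\begin{proof}
Let $J=\ker(\cA\to A)$. This is a degreewise direct summand of $\cA$ in $\sB$, and $H^{\ge0}(J)=0$. The hypothesis and \eqref{eq:absorb} give $Z\simeq J\Lbt_WZ$. Suppose that $H^{>q}(Z)=0$. By Lemma \ref{lem:split}, $J\bt Z$ has no cohomology in degrees $\ge q$. Since $W$ lies in nonpositive degrees, the same holds for $J\Lbt_WZ$. So $H^q(Z)=0$, and we conclude by descending induction.
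\end{proof}

\begin{thm}\label{thm:higher}
If $R$ is central in $H^*(W)$, then $a\otimes z\mapsto a\kappa(z)$ is an isomorphism of graded algebras $A\otimes_RH^*(W)\to H^*(\cA)$.
\end{thm}

\begin{proof}
\emph{Step 1: a resolution of $R$.} Put $E=R\Lt_WR$. This is a perfect complex over $R\otimes R$, because $W$ is smooth. The bar filtration gives a convergent spectral sequence of $R\otimes R$-modules
\[
\operatorname{Tor}^{H^*(W)}(R,R)\Longrightarrow H^*(E).
\]
By centrality, the two actions of $R$ agree on the left side. So each $H^i(E)$ has a finite filtration with subquotients on which the two actions agree. In particular it is a finite left $R$-module.

It follows that the left $W$-module $R$ has a semi-free resolution $F$ in nonpositive degrees, with finitely many generators in each degree. Indeed, let $Y$ be the cone of a map from a finite semi-free module to $R$. The top cohomology of $Y$ equals that of $R\Lt_WY$, so it is finitely generated. We can thus kill it by adding finitely many generators, and continue downwards.

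\emph{Step 2: the map $A\Lt_WR\to A\Lbt_WA$ is a quasi-isomorphism.} This map is obtained by applying $-\Lt_{R\otimes R}E$ to $A\otimes R\to A\bt A$. By Theorem \ref{thm:bounded} and Lemma \ref{lem:AA}, both rings are flat over $R\otimes R$, and the map between them becomes an isomorphism after applying $-\otimes_{R\otimes R}R$. It therefore becomes an isomorphism after tensoring with any module on which the two actions agree. By Step 1 the same holds for each $H^i(E)$, which proves the claim.

\emph{Step 3: the map $\cA\Lt_WR\to A$ is a quasi-isomorphism.} By the choice of $F$, the module $Z=\cA\otimes_WF$ is a complex in $\sB$, and the natural map $u:Z\to A$ is a morphism in $\sB$. Consider the commutative square
\[
\begin{CD}
A\Lt_WF @>>> A\Lbt_WZ\\
@VVV @VV{u}V\\
A\Lt_WR @>>> A\Lbt_WA.
\end{CD}
\]
If $F$ is replaced by $W$, the top arrow is a quasi-isomorphism by \eqref{eq:absorb}. The same then holds for finite semi-free modules. It holds for $F$ because each cohomological degree involves only finitely many generators. The left arrow is a quasi-isomorphism, and so is the bottom arrow by Step 2. Hence so is the right arrow. Lemma \ref{lem:nak}, applied to the cone of $u$, shows that $u$ is a quasi-isomorphism.

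\emph{Step 4: conclusion.} For any $R$-module $Y$, Step 3 and the flatness of $A$ give $\cA\Lt_WY\simeq A\otimes_RY$, in degree $0$. Applying $\cA\Lt_W-$ to the truncations of the left module $W$, we obtain $H^i(\cA)\cong A\otimes_RH^i(W)$ by the stated map.

Finally, for $z\in H^i(W)$, the derivation $[\kappa(z),-]:\cA\to H^i(\cA)$ vanishes on $W$. It is zero by \eqref{eq:der}. So $A$ commutes with $\kappa(z)$, and the isomorphism is multiplicative.
\end{proof}

\section{Examples}

\subsection{Smooth affine mirrors}

Suppose that $M$ is Weinstein and that $G$ is a generator with $HW^*(G,G)=R$, the coordinate ring of a smooth affine variety of dimension $n$. This holds for a cotangent fiber in $T^*T^n$, and for a section in $\C^2\setminus\{z_1z_2=\epsilon\}$ \cite[Section 6]{Hong}. Let $L$ be any Lagrangian as in Section 2, with connected domain, that meets $G$ once. Theorem \ref{thm:B} gives
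\[
H^0(\cA_L)=\cO^b(U_L),\qquad H^i(\cA_L)=0\quad(i\ne0).
\]
Thus $L$ satisfies the Koszulity condition considered in \cite[Section 4.2]{Hong}, whatever disks it bounds. The space $\MC(L)$ is either empty or smooth of dimension $n$. By \eqref{eq:ext}, every rank one object $(L,b)$ has the Floer cohomology groups of an $n$-torus. If $L$ has a matrix-valued bounding cochain, then $A_L\ne0$, so it also has one of rank one. For the immersed spheres of \cite[Section 6.1]{Hong}, $U_L$ is the polydisk computed there.

\subsection{Cotangent bundles}

Let $Q=T^k\times Q'$, where $Q'$ is closed, spin and simply connected. A cotangent fiber $G$ generates $\cW(T^*Q)$, and $HW^*(G,G)=H_{-*}(\Omega Q;\Lambda)$ \cite{Ab1,Ab2}. The subring $R=\Lambda[\mathbb Z^k]$ is central. For every $L$ as in Section 2, with connected domain, that meets $G$ once, $\MC(L)$ is therefore an open subset $U_L$ of the analytic $k$-dimensional torus, and
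\[
H^*(\cA_L)\cong\cO^b(U_L)\otimes H_{-*}(\Omega Q';\Lambda).
\]
Here $L$ need not be exact, embedded, or homotopy equivalent to $Q$.

\subsection{An aspherical homology sphere}\label{ex:sphere}

Let $Q$ be an aspherical integral homology $3$-sphere, $L$ the zero section of $T^*Q$, and $G$ a cotangent fiber. All hypotheses of Hong's theorem and of Theorem \ref{thm:A} hold, and $HW^*(G,G)=\Lambda[\pi_1Q]$ lies in degree $0$. However, $V^{>0}$ is spanned by one class of degree $3$. So $\cA_L=\Lambda[x]$, with $|x|=-2$ and $d=0$. Thus $H^{-2}(\cA_L)\ne0$ although $HW^{-2}(G,G)=0$.

Hence $H^i(\cA_L)$ is in general not a completion of $HW^i(G,G)$, and the centrality hypothesis cannot be omitted from Theorem \ref{thm:B}(c). The comparison that remains valid in all degrees is Theorem \ref{thm:A}.

\end{document}
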